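# A short proof of the Fuhrmann–Kwietniak theorem on tame and non-tame almost automorphic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann and Kwietniak showed that a minimal isometric action with more than one orbit has a non-tame almost automorphic extension and, under a weak freeness assumption, a tame non-null one. We obtain both from one elementary construction: label a triangular array of points by binary digits, and use either the whole array or a wedge in it. Separately, we show that the original statement needs two qualifications, and we answer a question from that paper.

## 1. Statement and background

Throughout, a group $G$ with identity $e$ acts minimally by isometries on a compact metric space $(Y,d)$. We write $m$ for the completion of the unique invariant Borel probability measure.

An *extension* is an equivariant continuous surjection $\pi\colon X\to Y$, where $G$ acts by homeomorphisms on a compact Hausdorff space $X$. It is *almost automorphic* if the union of its singleton fibres is dense in $X$. Then $X$ is minimal, since a nonempty closed invariant set projects onto $Y$ and so contains every singleton fibre. Moreover, $Y$ is its maximal equicontinuous factor, since any fibre can be moved into any neighbourhood of a singleton fibre. The extension is *regular* if $m$-almost every fibre is a singleton.

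Let $C_0,C_1\subseteq X$ be disjoint closed sets. A set $J\subseteq G$ is an *independence set* for this pair if for every $a\in\{0,1\}^J$ some $u\in X$ satisfies $gu\in C_{a(g)}$ for all $g\in J$. By compactness, it suffices to check the finite subsets of $J$. The system is *tame* if no such pair has an infinite independence set. It is *null* if, for each pair, the independence sets have bounded size. As in [FK], we take these characterisations of Kerr and Li [KL, Propositions 5.4 and 6.4] as definitions.

The action is *locally almost free at $\theta\in Y$* if the elements fixing $\theta$ have only finitely many germs at $\theta$. Two elements have the same germ at a point if they agree on a neighbourhood of it.

**Theorem 1** (Fuhrmann–Kwietniak). *Let $\theta\in Y$ and suppose $G\theta\ne Y$.*

*(a) There is a non-tame almost automorphic extension of $Y$.*

*(b) If the action is locally almost free at $\theta$, there is a tame, non-null almost automorphic extension of $Y$.*

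*In both cases all fibres over $Y\setminus G\theta$ are singletons.*

**Corollary 2** (regularity). *Suppose there are at least two orbits.*

*(a) If some orbit is measurable, there is a regular non-tame almost automorphic extension.*

*(b) If the action is locally almost free at a point with measurable orbit, there is a regular, tame, non-null almost automorphic extension, except possibly when the locally almost free points form a single orbit of measure one.*

*If $G$ is countable or abelian, both regular extensions exist without further hypotheses.*

### Previous work

Kerr and Li constructed a tame non-null Toeplitz shift [KL, §11]. Regular non-tame extensions of irrational rotations appear in [FGJO]. The general result is [FK, Theorems 3.6 and 3.11], and I know of no other proof in this generality. The later Toeplitz examples with a single singular orbit in [FKY] refine the construction of [FK].

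The proof in [FK] uses the Ellis group to establish a representation theorem for semicocycles. It builds oscillating functions from a doubly indexed family of radii subject to five conditions. It must then verify "invariance under no rotation", by a three-case argument for (a). Tameness comes from a cardinality argument.

### What is new

Section 2 proves both parts together with none of this machinery. It uses only elementary topology and the Arzelà–Ascoli theorem. There are three simplifications.

- Values are prescribed only on a discrete array of points. Independence becomes binary counting, and the two constructions differ by one inequality.
- The point of $Y$ is kept as a coordinate. The factor map is then a projection, and no separation property needs checking.
- Tameness follows by extracting a convergent subsequence.

From [FK] I keep the ideas of placing patterns near orbit points that converge to $\theta$, allowing only one discontinuity in (b), and using a limit isometry and germs. Coding by a discontinuous function and closing up its graph are standard; compare [DD] and [GM, §3]. The subsequence view of tameness goes back to Rosenthal and Köhler [Ro, Kö].

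### Two necessary qualifications

The statements above differ from the wording of [FK] in two respects. In both, the literal wording is false.

1. The exception in Corollary 2(b) is missing from [FK], whose proof asserts that all orbits have equal measure. Whenever that assertion holds, the exception cannot occur. Section 3 gives an action for which both the assertion and the regularity conclusion fail. It also answers the question in [FK, Remark 3.8].
2. The conventions of [FK] allow any topological group and require jointly continuous actions, but the proof there provides only an action by homeomorphisms, as ours does. Section 4 shows that joint continuity is impossible in general. It also obtains joint continuity in (a) for locally compact groups, and in (b) for locally compact abelian groups.

Sections 3 and 4 are not used in the proof of Theorem 1 or Corollary 2. The finite-alphabet applications in [FK] are separate results and are not treated here.

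## 2. The proof

### Proof of Theorem 1

Put $Y_0=Y\setminus G\theta$. The invariant sets $G\theta$ and $Y_0$ are disjoint and dense, so $Y$ has no isolated points.

**Step 1: the array.** Choose $g_1,g_2,\ldots\in G$ such that the points $g_n\theta$ are distinct and converge to $\theta$. Then choose $y_k\in Y_0$ inductively, with $y_k\to\theta$, so that the points
$$g_ny_k\qquad(1\le n\le k)$$
are all distinct. This is possible because $g_1y,\dots,g_ky$ are distinct for every $y$ near $\theta$, and only finitely many $y$ would repeat an earlier point.

**Step 2: the labels.** Let $b_n(k)$ be the coefficient of $2^n$ in the binary expansion of $k$. Put
$$I=\begin{cases}\{(n,k):1\le n\le k\}&\text{in case (a)},\\ \{(n,k):1\le n\le k\le 4^n\}&\text{in case (b)},\end{cases}$$
and
$$A_i=\{g_ny_k:(n,k)\in I,\ b_n(k)=i\}\qquad(i=0,1).$$
These are disjoint nonempty subsets of $Y_0$. Hence every point of $D=\overline{A_0}\cap\overline{A_1}$ is an accumulation point of $A_0\cup A_1$.

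Along any sequence of distinct pairs in $I$ we have $k\to\infty$, so $d(g_ny_k,g_n\theta)=d(y_k,\theta)\to0$. In case (b) we also have $n\to\infty$. Therefore
$$D\subseteq\{\theta,g_1\theta,g_2\theta,\dots\},\qquad\text{and}\qquad D\subseteq\{\theta\}\ \text{ in case (b)}.$$
The function
$$f(y)=\frac{d(y,A_0)}{d(y,A_0)+d(y,A_1)}$$
is continuous on the open set $Y\setminus D\supseteq Y_0$ and equals $i$ on $A_i$.

**Step 3: the extension.** Let $G$ act on $Y\times[0,1]^G$ by $h(y,x)=(hy,(x_{gh})_{g\in G})$. For $y\in Y_0$ put
$$\hat y=\bigl(y,(f(gy))_{g\in G}\bigr).$$
Then $h\hat y=\widehat{hy}$. So the closure $X$ of $\{\hat y:y\in Y_0\}$ is compact and invariant, and it projects onto $Y$. Passing to limits of points $\hat y$ gives, for every $(y,x)\in X$,
$$x_g=f(gy)\quad\text{if } gy\notin D, \tag{1}$$
$$x_g=x_h\quad\text{if $g$ and $h$ have the same germ at } y. \tag{2}$$
By (1), the fibre over each $y\in Y_0$ is $\{\hat y\}$. Thus the extension is almost automorphic.

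**Step 4: independence.** Let $C_i=\{(y,x)\in X:x_e=i\}$. By construction,
$$g_n\hat y_k\in C_{b_n(k)}\qquad\text{for all }(n,k)\in I.$$

In case (a), any digits $a_1,\dots,a_s$ are realised by $k=2^{s+1}+\sum_{n=1}^s a_n2^n$. So $\{g_1,g_2,\dots\}$ is an infinite independence set, which proves (a).

In case (b), any digits $a_{s+1},\dots,a_{2s}$ are realised by $k=2^s+\sum_{n=s+1}^{2s}a_n2^n$. Indeed, for $s<n\le2s$ we have $n\le 2^s\le k<2^{2s+1}<4^n$. So $\{g_{s+1},\dots,g_{2s}\}$ is an independence set for every $s$, and $X$ is not null.

**Step 5: tameness in case (b).**

*Claim. Every sequence $(h_j)$ in $G$ has a subsequence along which $h_jy$ and $x_{h_j}$ converge for all $(y,x)\in X$.*

By Arzelà–Ascoli we may assume that $h_j$ converges on $Y$ to a distance-preserving map $\xi$. If $\xi y\ne\theta$, then $x_{h_j}\to f(\xi y)$ by (1). Since $\xi$ is injective, this leaves the fibre over at most one point $z$. After passing to a subsequence, one of two cases holds.

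- *We have $h_jz\ne\theta$ for all $j$.* On that fibre, $x_{h_j}=f(h_jz)$ by (1). Take a convergent subsequence of these numbers.
- *We have $h_jz=\theta$ for all $j$.* The elements $h_jh_1^{-1}$ fix $\theta$, so infinitely many have the same germ at $\theta$. The corresponding $h_j$ have the same germ at $z$. Along them, $x_{h_j}$ does not depend on $j$ on that fibre, by (2).

This proves the claim.

Now let $K_0,K_1\subseteq X$ be disjoint closed sets. By compactness, there is a finite set $F\ni e$ such that they have disjoint images under the projection $P\colon X\to Y\times[0,1]^F$. Given distinct $h_1,h_2,\ldots\in G$, apply the claim successively to the sequences $(gh_j)_j$ for $g\in F$. Along the resulting subsequence, $P(h_ju)$ converges for every $u\in X$. It therefore cannot alternate between the disjoint compact sets $P(K_0)$ and $P(K_1)$. So $\{h_j\}$ is not an independence set, and $X$ is tame. ∎

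The space $X$ is metrizable if $G$ is countable. It is also a semicocycle extension in the sense of [FK]: the map $(y,x)\mapsto(gy,x_g)_{g\in G}$ identifies it with the shift generated by the semicocycle $y\mapsto(y,f(y))$.

### Proof of Corollary 2

It suffices to apply Theorem 1 at a point $\theta$ with $m(G\theta)=0$. If a measurable orbit has positive measure, the normalised restriction of $m$ to it is invariant and so equals $m$. Thus either the given orbit has measure zero, or it has measure one and every other orbit has measure zero. This gives (a) and (b). The set of points with singleton fibre is $Y\setminus G\theta$ or $Y$, so it is Borel whenever $G\theta$ is.

If $G$ is countable, all orbits are countably infinite and hence have measure zero. By Baire's theorem, some $\theta$ lies outside the boundaries of all the closed sets $\{y:gy=y\}$. Every element fixing such a $\theta$ is the identity near it. This is the usual argument for generic trivial holonomy [EMT].

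If $G$ is abelian, an element fixing a point fixes its dense orbit and so acts trivially. Hence every point is locally almost free, and the exception in (b) cannot occur. Here "without further hypotheses" refers to freeness: for uncountable abelian $G$ we retain the assumption that some orbit is measurable. ∎

## 3. The hypotheses in part (b) cannot be dropped

In [FK, Remark 3.8] the authors ask for a minimal isometric action with more than one orbit whose almost automorphic extensions are null whenever they are tame. Part (i) below provides one. Part (ii) shows that the exception in Corollary 2(b) is needed.

**Theorem 3.** *There are groups $G\subseteq G^+$ acting minimally by isometries on a Cantor space $Y$, with the same two orbits $O$ and $Y\setminus O$, both Borel, such that:*

*(i) every tame almost automorphic extension of $(Y,G^+)$ is null;*

*(ii) $G$ is locally almost free at every point of $O$, but every regular tame almost automorphic extension of $(Y,G)$ is null.*

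*Proof.* **The groups.** Let $Y=\prod_{i\ge1}\mathbb F_{2^i}$, with the ultrametric $d(y,z)=2^{-\min\{i:y_i\ne z_i\}}$. All isometries preserve the uniform product measure $m$. Let $O$ be the set of points with only finitely many zero coordinates. By Borel–Cantelli, $m(O)=1$.

Let $\Gamma$ be the group of maps $y\mapsto(\alpha_iy_i+\beta_i)_i$, where all $\alpha_i\ne0$ and only finitely many $\beta_i\ne0$. It acts minimally by isometries, and $O$ is one of its orbits. An element of $\Gamma$ fixing $y\in O$ has $(\alpha_i,\beta_i)=(1,0)$ for large $i$, so it is the identity near $y$.

Let $G^+$ consist of all isometries $g$ with $gO=O$. Let $G$ be the subgroup of those that agree, near each point of $O$, with some element of $\Gamma$. Then $\Gamma\subseteq G$, and $G$ is locally almost free on $O$.

**Gluing.** The clopen spheres $S_n(z)=\{y:d(y,z)=2^{-n}\}$, $n\ge1$, partition $Y\setminus\{z\}$. Given $y\in S_n(z)$ and a nonempty open set $U\subseteq S_n(z')$, some $\gamma_n\in\Gamma$ maps $S_n(z)$ onto $S_n(z')$ and $y$ into $U$. To find it, use double transitivity of the affine group in coordinate $n$, and translations in finitely many other coordinates.

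Choose such a $\gamma_n$ for every $n$. Define $h=\gamma_n$ on $S_n(z)$, and $hz=z'$. This is an isometry, because points on different spheres about one centre are at distance equal to the larger radius. It lies in $G^+$ if $z=z'$, and in $G$ if $z,z'\notin O$. In particular, $Y\setminus O$ is a single orbit of both groups.

**What tameness forces.** Let $\pi\colon X\to Y$ be a tame extension as in (i) or (ii). In case (ii), regularity and invariance make every fibre over $O$ a singleton.

Given disjoint closed sets $C_0,C_1\subseteq X$, choose open sets $U_i\supseteq C_i$ with disjoint closures. The sets
$$B_i=\{y:\pi^{-1}(y)\subseteq U_i\}$$
are open and disjoint. A fibre over $\overline{B_0}\cap\overline{B_1}$ meets both $\overline{U_0}$ and $\overline{U_1}$, so it is not a singleton.

For each $z$, only finitely many spheres $S_n(z)$ meet both $B_0$ and $B_1$. Suppose otherwise. Then $z\in\overline{B_0}\cap\overline{B_1}$, so $z\notin O$ in case (ii). Pick $y_1,y_2,\dots$ on distinct such spheres. Gluing with $z'=z$ gives elements $h_1,h_2,\dots$ of the acting group with $h_jy_k\in B_{b_j(k)}$ for all $j,k$. They form an infinite independence set for $(\overline{U_0},\overline{U_1})$, contradicting tameness.

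For $r\ge0$, let $c_z(r)\subseteq\{0,1\}$ be the set of $i$ such that $B_i$ contains a point at distance $r$ from $z$. We have shown that $|c_z(d(y,z))|\le1$ for all $y$ in some ball about $z$. Cover $Y$ by finitely many of these balls, with set of centres $Z$. Then
$$\bigcap_{z\in Z}c_z(d(y,z))=\{i\}\qquad\text{for all }y\in B_i. \tag{3}$$

**Counting.** Let $J$ be an independence set for $(C_0,C_1)$ of finite size $N\ge1$. For each $a\in\{0,1\}^J$, the nonempty open set $\bigcap_{g\in J}g^{-1}U_{a(g)}$ contains a singleton fibre. So some $y$ satisfies $gy\in B_{a(g)}$ for all $g\in J$. By (3), $a$ is determined by the $|Z|$ vectors
$$\bigl(c_z(d(y,g^{-1}z))\bigr)_{g\in J}\qquad(z\in Z).$$

Fix $z$ and write $z_g=g^{-1}z$ for $g\in J$. Let $z_h$ be one of these points nearest to $y$, at distance $r$. The ultrametric inequality gives
$$d(y,z_g)=\max\{r,d(z_h,z_g)\}.$$
The vector is therefore determined by $h$, by the set $\{g\in J:d(z_h,z_g)\le r\}$, and by $c_z(r)$. For fixed $h$ these sets are nonempty and nested, so there are at most $N$ of them. Hence each vector takes at most $4N^2$ values, and
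$$2^N\le(4N^2)^{|Z|}.$$
This bounds $N$, so $X$ is null. ∎

## 4. Topological groups

Joint continuity cannot be required in Theorem 1 for every topological group. Let $G=\mathbb Q/\mathbb Z$ act on the circle by rotations, and give $G$ the topology inherited from the circle. The action is free, minimal and isometric, with countable orbits.

Consider a jointly continuous extension and disjoint closed sets $C_0,C_1$ in it. By compactness, some neighbourhood $V$ of the identity satisfies $VC_0\cap C_1=\emptyset$. Distinct elements $g,h$ of an independence set must then satisfy $h-g\notin V$. This bounds the size of the set. So every jointly continuous extension is null.

For locally compact groups, such as $\mathbb R^d$, our construction can be adapted.

**Proposition 4.** *Suppose $G$ is a locally compact Hausdorff group acting jointly continuously on $Y$. Then the action on the extension can be chosen jointly continuous in Theorem 1(a), and also in Theorem 1(b) if $G$ is abelian.*

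*Proof.* Choose a continuous $w\colon G\to[0,1]$ with $w(e)=1$ that vanishes outside a compact symmetric neighbourhood $V$ of $e$.

A compact subset of an orbit is nowhere dense, because another orbit is dense. So in Step 1 we can arrange that $g_n\theta\notin Vg_l\theta$ for $n\ne l$. We can then arrange that $p\notin Vq$ for distinct points $p,q$ of the array. Indeed, at stage $k$ the conditions between new points hold for all $y_k$ near $\theta$, and the other conditions exclude finitely many closed nowhere dense sets.

Now $A_1$ misses $\overline{VA_0}=V\overline{A_0}\subseteq VA_0\cup G\theta$. Define $D_0$ and $f_0$ as $D$ and $f$ were defined in Step 2, with $VA_0$ in place of $A_0$. The set $D_0$ consists of accumulation points of $A_1$. Thus $D_0\subseteq G\theta$, and $D_0\subseteq\{\theta\}$ in case (b). Put
$$D=VD_0,\qquad f(y)=\max_{v\in V}w(v)f_0(vy)\quad(y\notin D).$$
Then $D$ is a compact subset of $G\theta$, and $f$ is continuous off $D$ and equals $i$ on $A_i$. So Steps 3 and 4 apply unchanged.

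For $y\in Y_0$ we have $f(gy)=\sup_{t\in G}w(tg^{-1})f_0(ty)$. Hence
$$|x_g-x_h|\le\sup_{t\in G}|w(tg^{-1})-w(th^{-1})|\qquad\text{for all }(y,x)\in X. \tag{4}$$
The right side tends to $0$ as $h\to g$, by uniform continuity of $w$. So the action on $X$ is jointly continuous.

It remains to prove the claim in Step 5 for abelian $G$. The limit $\xi$ commutes with $G$, and $D\subseteq V\theta$. So (1) leaves only the fibres over $Vz$, where $\xi z=\theta$. We need a subsequence along which $x_{vh_j}$ converges for all $v\in V$ and $(z,x)\in X$. Again we may assume that one of two cases holds.

- *We have $h_jz\notin V^2\theta$ for all $j$.* Then $x_{vh_j}=f(vh_jz)$ does not depend on $x$. By (4) these functions of $v\in V$ are equicontinuous, and Arzelà–Ascoli applies.
- *We have $h_jz\in V^2\theta$ for all $j$.* Then $h_jz=t_jz$ for some $t_j\in V^4h_1$. By commutativity and minimality, $h_j$ and $t_j$ agree on $Y$, so $x_{h_j}=x_{t_j}$ on $X$. By (4), the coordinate functions indexed by the compact set $V^4h_1$ form a compact subset of $C(X)$. Hence a subsequence converges uniformly on $X$. ∎

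I do not know whether (b) holds with joint continuity for all locally compact groups.
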